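\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\la}{\lambda}

\begin{document}

\title[Inverse problems for Bonnesen's inequalities]{Inverse Problems for Bonnesen's Inequalities: Arbitrary Sets and Sharp Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnesen's inequality $|A+B|\ge(\frac{|A|}{M}+\frac{|B|}{N})(M^{1/(d-1)}+N^{1/(d-1)})^{d-1}$ strengthens the Brunn--Minkowski inequality. Here $M$ and $N$ are the volumes either of the projections of $A,B\subseteq\R^d$ onto a hyperplane or of their largest sections parallel to it. For both versions, in every dimension and for arbitrary compact sets, we find all cases of equality and prove a stability theorem with the optimal exponent $1/2$. For projections, a nearly extremal pair is close to a convex body and its stretching along a segment. For sections, the body may be stretched along a curve, which gives an infinite-dimensional family of non-convex extremal pairs. The distance to this family is controlled by the square root of the deficit if and only if $d=2$.
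\end{abstract}

\maketitle

\section{Introduction}

For compact sets $A,B\subseteq\R^d$ of positive volume, the sumset $A+B=\{a+b:a\in A,\,b\in B\}$ satisfies the Brunn--Minkowski inequality $|A+B|^{1/d}\ge|A|^{1/d}+|B|^{1/d}$. The inverse problem asks what $A$ and $B$ look like when the bound is attained or nearly attained. Equality forces homothetic convex bodies \cite{HM}. Near equality is described on the line by Freiman's $3k-4$ theorem. In higher dimensions it was studied by Figalli, Maggi and Pratelli \cite{FMP}, Christ \cite{Ch}, Figalli and Jerison \cite{FJ}, and van Hintum, Spink and Tiba \cite{HST}. Finally, Figalli, van Hintum and Tiba \cite{FHT} proved that a relative deficit $\delta$ places arbitrary sets within $O(\sqrt\delta)$ of homothetic convex bodies.

Let $n=d-1\ge1$ and write $\R^d=\R^n\times\R$, the last coordinate being the height. Let $\pi$ be the projection onto $\R^n$, and put $X_s=\{x:(x,s)\in X\}$ and $X^x=\{s:(x,s)\in X\}$. Bonnesen \cite{Bo} found the stronger inequality
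\begin{equation}\label{eq:bon}
|A+B|\ge\left(\frac{|A|}{M}+\frac{|B|}{N}\right)\left(M^{1/n}+N^{1/n}\right)^n .
\end{equation}
It holds in the \emph{projection case}, where $M=|\pi A|$ and $N=|\pi B|$, and in the \emph{section case}, where $M=\max_s|A_s|$ and $N=\max_s|B_s|$. Convexity is not needed; see \cite{HM}.

The inverse problem for \eqref{eq:bon} was taken up by Freiman, Grynkiewicz, Serra and Stanchescu. For convex bodies they characterized equality in the projection case, first in the plane \cite{I} and then in all dimensions \cite{II}, and in the planar section case \cite{II}. B\"or\"oczky and Serra \cite{BS} settled the section case for convex bodies in all dimensions. In each instance the extremal pairs are homothetic bodies stretched along a segment. For the discrete analog of \eqref{eq:bon} due to Grynkiewicz and Serra \cite{GS}, the section case also has non-convex extremal pairs, the $\epsilon$--standard trapezoids of \cite{I}, and the lack of a continuous counterpart is noted there as surprising. We know of no earlier description of equality for non-convex sets and of no stability estimate. The theorem of \cite{FHT} does not give one directly, since extremal pairs for \eqref{eq:bon} can be far from homothetic.

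We may dilate $A$ and $B$ separately, exchange them, and rescale the height. So we call $(A,B)$ \emph{normalized} if $A$ and $B$ are compact, $M=N=1$ and $|A|\ge|B|=1$. Inequality \eqref{eq:bon} then says that, for $t\in(0,1)$ and $\la=1-t$, the \emph{deficit}
$$
D=|C|-\la|A|-t|B|,\qquad\text{where } C=\la A+tB,
$$
is non-negative.

In Section \ref{sec:proj} we treat projections. Theorem \ref{thm:proj} shows that $(A,B)$ is within relative distance $O(\sqrt D)$ of an extremal pair, uniformly in $|A|$, and that all extremal pairs are convex.

In Section \ref{sec:I} we turn to sections. Theorem \ref{thm:sec} shows that, up to an error $O(\sqrt D)$, the set $B$ is a convex body and $A$ is its stretching along a Lipschitz \emph{curve}. The exponent $1/2$ is optimal in both theorems.

In Section \ref{sec:II} we determine which curves give equality (Theorem \ref{thm:eq}). The resulting bent sets are the missing continuous counterpart of the $\epsilon$--standard trapezoids. We then ask how far a nearly extremal pair is from an exactly extremal one. By Theorem \ref{thm:dist}, the distance is $O(\sqrt D)$ in the plane and $O(D^{1/6})$ in general, but for every $d\ge3$ it can be as large as a multiple of $D^{2/5}$. The best exponent for $d\ge3$ remains open. In the section case our stability constants also depend on $|A|>1$; the case $|A|=1$ is that of \cite{FHT}.

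The proofs cut $A$ and $B$ into pieces that are nearly extremal for the Brunn--Minkowski inequality in dimension $d$ or $d-1$, in the manner of Hadwiger and Ohmann \cite{HO}, and apply \cite{FHT} to the pieces. The main work is to fit the pieces together without losing in the exponent.

Throughout, $D\le\delta$, where $\delta>0$ is sufficiently small, and $\eta=\sqrt\delta$. The constants in $O(\cdot)$, $\ls$ and $\asymp$ depend only on $d$ and $t$, and from Section \ref{sec:I} on also on the parameter $\kappa$ introduced there.

\section{The Projection Case}\label{sec:proj}

Let $e$ be the vertical unit vector. The vertical stretching of a convex body $K$ by $h\ge0$, in the sense of \cite{I}, is $K+[0,h]e$. Its volume is $|K|+h|\pi K|$, so together with $K$ it attains equality in \eqref{eq:bon}.

\begin{theorem}\label{thm:proj}
For $d\ge2$ and $t\in(0,1)$ there are $\delta_0,\Lambda>0$ with the following property. If $(A,B)$ is normalized for projections and $D\le\delta\le\delta_0$, then there are a convex body $K$ and $h\ge0$ such that, after translating $A$ and $B$,
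$$
|B\sd K|\le\Lambda\sqrt\delta,\qquad |A\sd(K+[0,h]e)|\le\Lambda\sqrt\delta\,|A| .
$$
Moreover, $D=0$ if and only if $B$ is convex and $A$ is a translate of $B+[0,h]e$ for some $h\ge0$.
\end{theorem}

We use the results of \cite{FHT} in the following form.

\begin{theorem}[Figalli, van Hintum, Tiba]\label{thm:FHT}
Let $1\le m\le d$, and let $X,Y\subseteq\R^m$ be bounded Borel sets with $\frac12\le|X|/|Y|\le2$. Suppose that
$$|\la X+tY|\le(\la|X|^{1/m}+t|Y|^{1/m})^m+E,$$
where $E/|Y|$ is sufficiently small. Then
\begin{itemize}
\item[(a)] $|\co X\setminus X|+|\co Y\setminus Y|\ls E$;
\item[(b)] for some $z\in\R^m$, both $|\co((X-z)\cup Y)\setminus Y|$ and $|(X-z)\sd Y|$ are $\ls\sqrt{E|Y|}+\bigl||X|-|Y|\bigr|$. If $m=1$, then $\sqrt{E|Y|}$ may be replaced by $E$.
\end{itemize}
Furthermore,
\begin{itemize}
\item[(c)] any convex bodies $X,Y\subseteq\R^m$ with $|X\sd Y|\le|Y|/2$ satisfy $|\co(X\cup Y)\setminus Y|\ls|X\sd Y|$.
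\end{itemize}
\end{theorem}

Part (c) is \cite[Theorem 1.7]{FHT}. For equal volumes, (a) and (b) are \cite[Theorems 1.4 and 1.3]{FHT}, and for $m=1$ they follow from the $3k-4$ theorem. The general case follows on dilating $X$, as the constants are locally uniform in $t$ \cite[Remark 1.8]{FHT}.

We also record two elementary facts. Expanding $(y+t(1-y))^n$ with $y=a^{1/n}$ gives
\begin{equation}\label{eq:gain}
(\la a^{1/n}+t)^n\ge a+t^n(1-a)\qquad(0\le a\le1).
\end{equation}
If $Q$ is a convex body of diameter $O(1)$, then looking at lines parallel to $z$ gives
\begin{equation}\label{eq:shift}
|Q|\min(|z|,1)\ls|Q\setminus(Q+z)|\ls|z| .
\end{equation}

The first step is to undo a stretching for an arbitrary set. Put $f(x)=|A^x|$, $F(x,s)=|A^x\cap(-\infty,s]|$ and $\Omega_y=\{f>y\}$. For $0\le\theta\le h<\sup f$, let
$$
X_\theta=\{(x,s)\in A:\ \theta<F(x,s)<f(x)-h+\theta\}.
$$
Thus we remove measure $\theta$ from the bottom of each fibre and $h-\theta$ from its top, and $|X_\theta^x|=(f(x)-h)_+$.

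\begin{lemma}\label{lem:unstretch}
$\displaystyle D\ge|\la X_\theta+tB|-\la|X_\theta|-t|B|+\la t^n\int_0^h(1-|\Omega_y|)\,dy$.
\end{lemma}

\begin{proof}
Let $T=\la X_\theta+tB\subseteq C$. We claim that, for $z\in\R^n$,
$$
|C^z|-|T^z|\ge\la\,\bigl|\{y\in(0,h):z\in\la\Omega_y+t\,\pi B\}\bigr| .
$$
If $T^z$ is empty, this holds because $z\in\la\Omega_y+t\,\pi B$ implies $|C^z|\ge\la y$. Otherwise, note that every point of $X_\theta$ has measure at least $h-\theta$ of its fibre of $A$ above it, and at least $\theta$ below it. So $C^z$ has measure at least $\la(h-\theta)$ above $\sup T^z$ and at least $\la\theta$ below $\inf T^z$, which proves the claim.

Now integrate in $z$. By the Brunn--Minkowski inequality and \eqref{eq:gain}, $|\la\Omega_y+t\,\pi B|\ge|\Omega_y|+t^n(1-|\Omega_y|)$. Since $\int_0^h|\Omega_y|\,dy=|A|-|X_\theta|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
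Choose $h_0\ge0$ with $\int(f-h_0)_+=1$. Lemma \ref{lem:unstretch} with $h=h_0$ and the Brunn--Minkowski inequality give
\begin{equation}\label{eq:levels}
\int_0^{h_0}(1-|\Omega_y|)\,dy\ls\delta,\qquad\text{and so}\qquad h_0=|A|-1+O(\delta).
\end{equation}
Note that $\la a+t=(\la a^{1/d}+t)^d+O(\delta)$ when $|a-1|\le\eta$. If $h_0\le\eta$, then $|A|\le1+\eta$, and Theorem \ref{thm:FHT} gives the estimates with $K=\co B$ and $h=0$.

Otherwise we remove slightly less than $h_0$, and put $h=h_0-\eta$. Since $|\Omega_y|$ is non-increasing, \eqref{eq:levels} gives $1-|\Omega_h|\ls\eta$. Also $1\le|X_\theta|\le1+\eta$. By Lemma \ref{lem:unstretch}, Theorem \ref{thm:FHT} applies to each pair $(X_\theta,B)$ with $E=O(\delta)$.

Let $K$ and $K'$ be the closed convex hulls of $X_0$ and $X_h$. Then $|K\setminus X_0|+|K'\setminus X_h|\ls\delta$, and $B$ and all the $X_\theta$ are within $O(\eta)$ of translates of $K$. The bodies $K$ and $K'$ have the same projection $\Omega$, the closed convex hull of $\Omega_h$. Write $K^x=[u(x),v(x)]$, $g=v-u$ and $v_1(x)=\max (K')^x$.

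Let $|\Omega\setminus\Omega_h|=w|\Omega|$. Since $g$ is concave, the set where $g\ge y\max g$ contains a translate of $(1-y)\Omega$. Taking $y=w/(2n)$, we get
$$\delta\gs\int_{\Omega\setminus\Omega_h}g\ge\frac{w^2}{4n}|K| .$$
Thus $w\ls\eta$. In particular $|K|\asymp|\Omega|\asymp1$. Linear maps $(x,s)\mapsto(Lx,s+\ell(x))$ with $\det L=1$ preserve the problem. By John's theorem we may therefore assume that $K$ has diameter $O(1)$ and contains a ball of radius $\gs1$.

All the $X_\theta$ have the same fibre lengths. By \eqref{eq:shift}, applied to the body $\{(x,s):x\in\Omega,\ 0\le s\le g(x)\}$, the translation taking $K$ close to $X_\theta$ has horizontal part $O(\eta)$. Hence there are numbers $r_\theta$, with $r_0=0$, such that
$$|X_\theta\sd(K+r_\theta e)|\ls\eta .$$

Fix $c\asymp1$ such that $g\ge4c$ on a set of measure $\gs1$, and let $\theta\le\theta'\le\theta+c$. In that set choose $x$ for which $X_\theta^x$ and $X_{\theta'}^x$ are within $O(\eta)$ of $K^x+r_\theta$ and $K^x+r_{\theta'}$. Choose $s$ with $F(x,s)=\theta+2c$. The parts of these two fibres below $s$ have measures $2c$ and $2c-(\theta'-\theta)$. Therefore
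$$
s-u(x)-r_\theta=2c+O(\eta),\qquad s-u(x)-r_{\theta'}=2c-(\theta'-\theta)+O(\eta).
$$
So $r_{\theta'}-r_\theta=\theta'-\theta+O(\eta)$, and $O(|A|)$ such steps give $r_h=h+O(\eta|A|)$.

Theorem \ref{thm:FHT}(c), applied to $K'$ and $K+r_he$, gives $\int_\Omega(v_1-v-r_h)_+\ls\eta$. For $x\in\Omega_h$, almost all of $A^x$ lies in $[u(x),v_1(x)]$, while the other fibres of $A$ have measure at most $h$. Thus
$$
|A\setminus(K+[0,h]e)|\le\int_\Omega(v_1-v-h)_++h(1-|\Omega_h|)\ls\eta|A| .
$$
Since $|K+[0,h]e|=|K|+h|\Omega|=|A|+O(\eta|A|)$, the estimates follow.

Suppose that $D=0$ and let $\delta\to0$. Then $|\co B\setminus B|=0$, so the compact set $B$ is convex. Also $A$ agrees almost everywhere with a translate $G$ of some $B+[0,h]e$. Hence $A\supseteq G$, and $C\supseteq\la G+tB$ with equal volumes. For $a\in A$, the convex body $\la a+tB$ must then lie in $\la G+tB$, and comparing support functions gives $a\in G$. The converse was noted above.
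\end{proof}

\begin{remark}
The exponent $1/2$ is optimal. Take
\begin{align*}
B&=\{(x,s):|x|\le\tfrac12,\ |s|\le\min(1-2|x|,\tfrac12)\},\\
A&=\{(x,s):|x|\le\tfrac12,\ |s|\le\tfrac12+\min(1-2|x|,\tfrac12+\varepsilon)\},
\end{align*}
multiplied by a horizontal unit cube if $d>2$. Before rescaling the height, $D=\la t\varepsilon^2$. The decreasing rearrangements of the fibre lengths of $A$ and $B$ differ by $1+2\varepsilon$ on $[0,\frac14]$ and by $1$ on $[\frac12,\frac34]$. For $K+[0,h]e$ and $K$ they differ by a constant on $[0,|\pi K|)$. As rearrangement contracts $L^1$ distances, the error is $\gs\varepsilon$.
\end{remark}

\section{The Section Case I}\label{sec:I}

For sections we need a more flexible kind of stretching.

\begin{definition}
Let $K\subseteq\R^d$ be a convex body and let $S=K_0$. For $\sigma\in\R^n$ let $Z(\sigma)=\{(x+u\sigma,u):x\in S,\ u\in\R\}$, and put
$$\Sigma(K)=\{\sigma:K\subseteq Z(\sigma)\}.$$
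For a Lipschitz map $\gamma:[0,q]\to\R^n$, the \emph{stretching of $K$ along $\gamma$} is the set $K[\gamma]$ with sections
$$
K[\gamma]_s=\begin{cases}K_s+\gamma(0),&s\le0,\\ S+\gamma(s),&0\le s\le q,\\ K_{s-q}+\gamma(q),&s\ge q.\end{cases}
$$
The \emph{slopes} of $\gamma$ are the vectors $(\gamma(s')-\gamma(s))/(s'-s)$ with $s\ne s'$. We call $\gamma$ \emph{admissible} for $K$ if all its slopes lie in $\Sigma(K)$. When $q=0$ there is no condition.
\end{definition}

The set $\Sigma(K)$ is convex, and if it is nonempty then $S$ is a largest section of $K$. For the double cone $\{|x|+|u|\le1\}$ it is the unit ball, so every $1$--Lipschitz curve is admissible.

\begin{lemma}\label{lem:suff}
If $\gamma$ is admissible for $K$ and $\Gamma=\{(\gamma(s),s):0\le s\le q\}$, then $K[\gamma]=K+\Gamma$. Moreover, $\la K[\gamma]+tK$ is the stretching of $K$ along $s\mapsto\la\gamma(s/\la)$, and it has volume $\la|K[\gamma]|+t|K|$.
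\end{lemma}

\begin{proof}
Clearly $K[\gamma]\subseteq K+\Gamma$. Conversely, let $(x,u)\in K$, say with $u>0$, and let $s<q$. Let $s'=\min(s+u,q)$, and let $\sigma$ be the slope between $s$ and $s'$. Then $(x-u\sigma,0)\in K$, so $k=(x,u)-(s'-s)(\sigma,1)\in K$ by convexity. Thus $(x,u)+(\gamma(s),s)=k+(\gamma(s'),s')\in K[\gamma]$. Finally, $\la K[\gamma]+tK=K+\la\Gamma$, and $\la\Gamma$ has the same slopes as $\Gamma$.
\end{proof}

\begin{theorem}\label{thm:sec}
For $d\ge2$, $t\in(0,1)$ and $\kappa>0$ there are $\delta_0,\Lambda>0$ with the following property. Let $(A,B)$ be normalized for sections, with $1+\kappa\le|A|\le1/\kappa$ and $D\le\delta\le\delta_0$. Then there are a convex body $K$, a vector $\sigma\in\Sigma(K)$ and a curve $\gamma$ with slopes in $\sigma+\Lambda(K_0-K_0)$ such that, after translating $A$ and $B$,
$$
|B\sd K|+|A\sd K[\gamma]|\le\Lambda\sqrt\delta .
$$
\end{theorem}

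The example of Section \ref{sec:proj} shows that this exponent is also optimal. There $|\{s:|A_s|>y\}|-|\{s:|B_s|>y\}|$ equals $1+2\varepsilon$ for $0<y<\frac14$ and $1$ for $\frac12<y<\frac34$, whereas for a stretching it is constant for $0<y<|S|$.

We now fix the notation for the proof. Translate $B$ so that $|B_0|=1$. Let $B^+$ and $B^-$ be its parts at heights $\ge0$ and $\le0$, with volumes $\beta^+$ and $\beta^-$. After a reflection, $\beta^+\ge\frac12$. Translate $A$ so that $0$ is the largest height below which $A$ has volume $\beta^-$, and let $q>0$ be the smallest height above which it has volume $\beta^+$. Let $A^-$ and $A^+$ be the parts of $A$ at heights $\le0$ and $\ge q$. By compactness, $A_0$ and $A_q$ are nonempty.

The parts $C^-$ and $C^+$ of $C$ at heights $\le0$ and $\ge\la q$ contain $\la A^-+tB^-$ and $\la A^++tB^+$. With $\rho=t/\la$, we also have
\begin{equation}\label{eq:slices}
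\la A_s+tB_u\subseteq C_{\la(s+\rho u)} .
\end{equation}
The deficit splits as
\begin{equation}\label{eq:split}
D=(|C^-|-\beta^-)+(|C^+|-\beta^+)+\la\int_0^q(|C_{\la s}|-|A_s|)\,ds .
\end{equation}
The first two terms and the integrand are non-negative, by the Brunn--Minkowski inequality and \eqref{eq:slices} with $u=0$.

Put $S=\co B_0$. Let $P^\pm=\co B^\pm$, except that $P^-=S\times\{0\}$ if $\beta^-<\eta$. Let $P=P^+\cup P^-$ and $r(u)=|P_u\setminus B_u|$. Note that $P_0=S$, and that $P$ need not be convex.

\begin{lemma}\label{lem:halves}
We have $\int r\ls\delta$. If $\beta^\pm\ge\eta$, then $P^\pm$ has height $H^\pm\asymp\beta^\pm$, and its sections have measure at most $1+O(\sqrt{\delta/\beta^\pm})$. In particular $|S\setminus B_0|\ls\eta$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:split} and Theorem \ref{thm:FHT}(a). We have $H^\pm\ge\beta^\pm$ because $|B_u|\le1$, and $|S|H^\pm/d\le|P^\pm|\ls\beta^\pm$. Let the largest section of $P^\pm$ have measure $1+w$. By concavity of $|P_u^\pm|^{1/n}$, the sections have measure at least $1+w/2$ on an interval of length $H^\pm w/(2n(1+w))$. Hence $\delta\gs\beta^\pm w^2/(1+w)$.
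\end{proof}

Linear maps $(x,u)\mapsto(Lx+u\sigma_0,u)$ with $\det L=1$ preserve the problem. So we may assume that $S$ lies between balls about $0$ of radii $\asymp1$, and that $(0,H^+)\in P^+$. Then $P^+$ has diameter $O(1)$, since it has bounded volume and contains a ball of radius $\gs1$. Also $P_u\supseteq(1-u/H^+)S$, so
\begin{equation}\label{eq:near}
|S\setminus B_u|\ls u+r(u)\qquad(0\le u\le H^+).
\end{equation}

The next lemma shows that the middle of $A$ is a tube.

\begin{lemma}\label{lem:tube}
We have $q\asymp1$. There are $\gamma:[0,q]\to\R^n$ with Lipschitz constant $O(1)$ and $\omega:[0,q]\to[0,\infty)$ with $\int\omega^2\ls\delta$ such that, for all $s,s'\in[0,q]$,
\begin{align}
|A_s\sd(S+\gamma(s))|&\ls\omega(s),\label{eq:tube}\\
\Bigl|B_{(s'-s)/\rho}\setminus\Bigl(S+\frac{\gamma(s')-\gamma(s)}{\rho}\Bigr)\Bigr|&\ls\omega(s)+\omega(s').\label{eq:key}
\end{align}
\end{lemma}

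\begin{proof}
We first show that $G=\{s\in[0,q]:A_s=\emptyset\}$ has measure $O(\delta)$. By \eqref{eq:near}, there are $u_0\asymp1$ and $U\subseteq[0,u_0]$, of measure $u_0-O(\delta)$, such that $|B_u|\ge\frac12$ for $u\in U$. Let $G'$ be the set of $s\in G$ with $|C_{\la s}|\ge t^n/2$. By \eqref{eq:split}, $|G'|\ls\delta$. By \eqref{eq:slices}, if $s\in G\setminus G'$ then $A_{s-\rho u}=\emptyset$ for all $u\in U$.

Since $A_0\ne\emptyset$, this gives $|G\cap[0,\rho u_0]|\ls\delta$. It also gives $|G\cap[0,s]|\gs1$ for every $s>\rho u_0$ in $G\setminus G'$. If there were such points, their infimum $s_1$ would satisfy both $|G\cap[0,s_1]|\gs1$ and $G\cap(\rho u_0,s_1)\subseteq G'$, which is impossible. So $|G|\ls\delta$.

Off $G$ we have $|C_{\la s}|-|A_s|\ge t^n(1-|A_s|)$ by \eqref{eq:gain}. Therefore
$$
\varepsilon(s)=(|C_{\la s}|-|A_s|)+(1-|A_s|)\qquad\text{satisfies}\qquad\int_0^q\varepsilon\ls\delta .
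$$
In particular $q=|A|-1+O(\delta)\asymp1$.

Put $\omega_0=\min(\sqrt\varepsilon,1)+\eta$. Where $\varepsilon(s)$ is small, Theorem \ref{thm:FHT}(b), applied to $A_s$ and $B_0$, gives a vector $\gamma_0(s)$ with $|A_s\sd(S+\gamma_0(s))|\ls\omega_0(s)$. Elsewhere put $\gamma_0(s)=0$. We claim that \eqref{eq:tube} and \eqref{eq:key} hold for $(\gamma_0,\omega_0)$. Both are trivial unless the right side is small, so assume that it is.

The set $\la(A_{s'}\cap(S+\gamma_0(s')))+tB_0$ lies in $C_{\la s'}\cap(S+\la\gamma_0(s'))$ and has measure at least $1-O(\omega_0(s'))$. As $|C_{\la s'}|\le1+\varepsilon(s')$, we get
$$|C_{\la s'}\setminus(S+\la\gamma_0(s'))|\ls\omega_0(s').$$
Put $u=(s'-s)/\rho$ and $\xi=(\gamma_0(s')-\gamma_0(s))/\rho$, and consider
$$X=(A_s-\gamma_0(s))\cap S,\qquad Y=(B_u-\xi)\cup S .$$
By \eqref{eq:slices} and the convexity of $S$, we have $\la X+tY\subseteq S\cup(C_{\la s'}-\la\gamma_0(s'))$. Since $|X|\ge|S|-O(\omega_0(s))$, the Brunn--Minkowski inequality gives $|Y|-|S|\ls\omega_0(s)+\omega_0(s')$. This proves the claim.

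Combining the claim with \eqref{eq:near} and \eqref{eq:shift}, we obtain for $|s-s'|\le\rho H^+$ that
$$
\min(|\gamma_0(s)-\gamma_0(s')|,1)\ls|s-s'|+r(|s-s'|/\rho)+\omega_0(s)+\omega_0(s').
$$
Let $\omega$ be the sum of $\omega_0$ and its uncentred Hardy--Littlewood maximal function on $[0,q]$, so that $\int\omega^2\ls\delta$. Apply the last estimate to $(s,s'')$ and $(s',s'')$, and average over $s''$ in an interval of length $\max(|s-s'|,\eta)$ containing $s$ and $s'$. The terms with $r$ contribute $O(\delta/\eta)=O(\eta)$, so
$$
\min(|\gamma_0(s)-\gamma_0(s')|,1)\ls|s-s'|+\omega(s)+\omega(s').
$$
Let $J=\{\omega\le c\}$ for a small constant $c$; its complement has measure $O(\delta)$. For $s,s'\in J$ with $|s-s'|\le c$, the minimum with $1$ can be dropped. More distant points of $J$ are joined by a chain in $J$ with steps of length $\asymp c$. Hence, for some $\Lambda_0\asymp1$,
$$|\gamma_0(s)-\gamma_0(s')|\le\Lambda_0(|s-s'|+\omega(s)+\omega(s'))\qquad(s,s'\in J).$$
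Define $\gamma$ coordinatewise by
$$\gamma_i(s)=\inf_{s'\in J}\bigl(\gamma_{0,i}(s')+\Lambda_0|s-s'|+\Lambda_0\omega(s')\bigr).$$
Then $\gamma$ is $O(1)$--Lipschitz and $|\gamma-\gamma_0|\ls\omega$ on $J$. So \eqref{eq:tube} and \eqref{eq:key} hold on $J$, and off $J$ they are trivial.
\end{proof}

Estimate \eqref{eq:key} places each section of $B$ nearly inside a translate of $S$. We now arrange these translates along a single line.

\begin{lemma}\label{lem:chord}
Let $\tau_0\ge\eta$ be at most a small constant. There is $\tau\in[\tau_0,2\tau_0]$ such that the slopes $\sigma(s)=(\gamma(s+\rho\tau)-\gamma(s))/(\rho\tau)$ satisfy
$$\int_0^{q-\rho\tau}|P\setminus Z(\sigma(s))|\,ds\ls\eta/\tau .$$
\end{lemma}

\begin{proof}
For $i\ge0$ put $u_i=2^{-i}\tau$ and $r_i=r(u_i)+r(-u_i)$. By averaging, choose $\tau$ so that $\sum_iu_ir_i\ls\delta$. Fix $s$, and write $\sigma=\sigma(s)$. For each $i$, let $s_j=s+j\rho u_i$ for $0\le j\le2^i$, and put
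$$\xi_j=\frac{\gamma(s_{j+1})-\gamma(s_j)}{\rho}\quad(j<2^i),\qquad E_i=r_i+2^{-i}\sum_j\omega(s_j).$$
The vectors $\xi_j$ have length $O(\tau)$ and mean $u_i\sigma$. We treat $P^+$. If $\beta^-\ge\eta$, the same argument applies to $P^-$ with $s_j$ and $s_{j+1}$ exchanged, and otherwise $|P^-|=0$.

Suppose that $u_i\le H^+/2$ and let $Y=P_{u_i}$, so that $|Y|\asymp1$. We claim that
\begin{equation}\label{eq:dyadic}
|Y\setminus(S+u_i\sigma)|\ls E_i .
\end{equation}
We may assume that $E_i$ is small. By \eqref{eq:key}, the mean of $|Y\setminus(S+\xi_j)|$ is $O(E_i)$. So $|Y\cap(S+\xi_j)|\gs1$ for one $j$, and hence for all $j$, as $\tau$ is small. The function $\xi\mapsto|Y\cap(S+\xi)|^{1/n}$ is concave on its support, and \eqref{eq:dyadic} follows from Jensen's inequality.

Now let $0<u\le H^+$, let $i$ be least with $u_i\le u/2$, and put $\alpha=u_i/u$. By convexity of $P^+$,
$$\alpha\bigl((P_u-u\sigma)\cup S\bigr)+(1-\alpha)S\subseteq(P_{u_i}-u_i\sigma)\cup S .$$
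The Brunn--Minkowski inequality and \eqref{eq:dyadic} give $|P_u\setminus(S+u\sigma)|\ls E_i/\alpha$. If $i\ge1$ then $2u_i\le u<4u_i$. Therefore
$$|P^+\setminus Z(\sigma)|\ls E_0/\tau+\sum_{i\ge1}u_iE_i .$$
It remains to integrate in $s$, using $\int E_i\,ds\ls r_i+\eta$ and $r_0\ls\delta/\tau\le\eta$.
\end{proof}

Taking $\tau_0\asymp1$, we find $\sigma=O(1)$ with $|P\setminus Z(\sigma)|\ls\eta$. Put
\begin{equation}\label{eq:K}
K=P\cap Z(\sigma).
\end{equation}
The two halves of $K$ are convex, and a segment joining them crosses height $0$ inside $S$. Hence $K$ is convex, $K_0=S$, $\sigma\in\Sigma(K)$ and $|B\sd K|\ls\eta$.

Call an end $A^\pm$ \emph{substantial} if $\beta^\pm\ge\Lambda_1\eta$, where $\Lambda_1$ is a large constant. In that case at least half of $P^\pm$ lies in the bounded set $K$. Since sections of a convex body of volume $V$ and width $w$ have measure at most $dV/w$, it follows that $P^\pm$ has diameter $O(1)$. Considering a cone over $S$ of full height in $P^\pm$, we get
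\begin{equation}\label{eq:base}
|S\setminus P_{\pm u}|\ls u/\beta^\pm\qquad(0\le u\le H^\pm).
\end{equation}

It remains to attach the ends to the tube. We state the lemma for the upper end. Its proof does not use $\beta^+\ge\frac12$, so it applies equally to a substantial lower end.

\begin{lemma}\label{lem:joint}
Let $\beta=\beta^+$ and $w=(\delta/\beta)^{1/3}$. There is $x\in\R^n$ with
$$|A^+\sd(B^++(x,q))|\ls\eta,\qquad|x-\gamma(q)|\ls w .$$
\end{lemma}

\begin{proof}
Note that $w\ls\eta^{1/3}$ is small. For $\beta w\le y\le\beta$, cut $A^+$ and $B^+$ horizontally so that their lower parts $A(y)$ and $B(y)$ have volume $y$, with $A(\beta)=A^+$ and $B(\beta)=B^+$. Cut $C^+$ at the corresponding weighted mean height, and call its lower part $C(y)$. The upper part has volume at least $\beta-y$. So \eqref{eq:split} gives
$$\la A(y)+tB(y)\subseteq C(y),\qquad|C(y)|\le y+\delta .$$
As $\delta/y\le w^2$, Theorem \ref{thm:FHT} gives $|\co B(y)\setminus B(y)|\ls\delta$ and a vector $z(y)$ with $|A(y)\sd(B(y)+z(y))|\ls\eta\sqrt y$.

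Let $y\le y'\le2y$. Passing to lower parts of equal volume at most doubles a symmetric difference, so also $|A(y)\sd(B(y)+z(y'))|\ls\eta\sqrt y$. By \eqref{eq:shift} for $\co B(y)$, we get $|z(y)-z(y')|\ls\eta/\sqrt y$. Summing over dyadic scales gives $|z(y)-z(\beta)|\ls\eta/\sqrt y$.

Write $z(\beta)=(x,q')$. By Theorem \ref{thm:FHT}(b), the convex hull of $(A^+-z(\beta))\cup B^+$ exceeds $B^+$ by $O(\eta\sqrt\beta)$. If $q'>q$, then, as $A_q\neq\emptyset$, this hull contains a cone of height $q'-q$ below $S$. If $q'<q$, the part of $B^+$ below height $q-q'$ misses $A^+-z(\beta)$, so $\min(q-q',\beta)\ls\eta\sqrt\beta$. Either way $|q-q'|\ls\eta$, which proves the first estimate.

Now take $y=\beta w$, so that $\eta/\sqrt y=w$. Let $x'$ be the horizontal part of $z(y)$; then $|x-x'|\ls w$. As the sections of $A$ and $B$ have measure at most $1$, the set $B(y)$ contains the part of $B$ at heights $[0,y]$, and $C(y)$ contains the part of $C$ at heights $[\la q,\la q+y]$. By \eqref{eq:base},
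$$|(S\times[0,y])\setminus B|\ls y^2/\beta+\delta\ls wy .$$
Hence all but $O(wy)$ of $B(y)$ lies over $S$, and all but $O(wy)$ of $A(y)$ lies over $S+x'$. By the Brunn--Minkowski inequality, all but $O(wy)$ of $C(y)$ lies over $S+\la x'$.

Choose $s\in[q-\rho y/2,q]$ with $\omega(s)\ls\eta/\sqrt y=w$. For $u\in[y/2,y]$, the height $\la s+tu$ lies in $[\la q,\la q+y]$. So we can choose such a $u$ with
$$|S\setminus B_u|\ls w,\qquad|C_{\la s+tu}\setminus(S+\la x')|\ls w .$$
This section of $C$ contains $\la(A_s\cap(S+\gamma(s)))+t(B_u\cap S)$, which fills all but $O(w)$ of $S+\la\gamma(s)$. By \eqref{eq:shift}, $|\gamma(s)-x'|\ls w$. Since $|\gamma(q)-\gamma(s)|\ls w$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sec}]
Take $K$ from \eqref{eq:K}. By \eqref{eq:tube}, the sets $A$ and $K[\gamma]$ differ by $O(\eta)$ at heights $[0,q]$. An end that is not substantial contributes $O(\eta)$.

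A substantial end is displaced by $O(w)$, where $\beta w^3=\eta^2$. If $\beta\le w$, the displacement contributes $O(\beta w)=O(\eta)$. If $\beta>w$, we remove it by adding an affine function to $\gamma$ on an interval of length $w$ at that end. This keeps the Lipschitz constant bounded and changes the tube by $O(w^2)=O(\eta)$.

Finally, $S-S$ contains a ball of radius $\gs1$, so the slopes lie in $\sigma+\Lambda(S-S)$. This statement is invariant under the linear maps used above.
\end{proof}

\section{The Section Case II}\label{sec:II}

The curve in Theorem \ref{thm:sec} need not be admissible. We now characterize equality and estimate the cost of making the curve admissible.

\begin{theorem}\label{thm:eq}
Let $(A,B)$ be normalized for sections. Then $D=0$ if and only if, up to translations, $B$ is a convex body $K$ and $A=K[\gamma]$ for a curve $\gamma$ admissible for $K$.
\end{theorem}

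Let $\Delta(A,B)$ be the infimum of $|(B+z)\sd K|+|(A+z')\sd K[\gamma]|$ over all translations $z,z'$, convex bodies $K$ and admissible curves $\gamma$.

\begin{theorem}\label{thm:dist}
Under the hypotheses of Theorem \ref{thm:sec}, with $\delta_0$ small enough,
\begin{itemize}
\item[(a)] $\Delta(A,B)\ls\delta^{1/6}$ for every $d$;
\item[(b)] $\Delta(A,B)\ls\delta^{1/2}$ if $d=2$.
\end{itemize}
On the other hand,
\begin{itemize}
\item[(c)] for every $d\ge3$, $t\in(0,1)$ and small $\delta>0$, there is a normalized pair with $30\le|A|\le32$, $D\le\delta$ and $\Delta(A,B)\gs\delta^{2/5}$.
\end{itemize}
\end{theorem}

Until the proof of (c), we keep the notation of Section \ref{sec:I}, and $\gamma$ is the unmodified curve of Lemma \ref{lem:tube}.

\begin{proof}[Proof of Theorem \ref{thm:dist}(a)]
Apply Lemma \ref{lem:chord} with $\tau_0=\delta^{1/6}$. By averaging, there is $s_0\in[0,\rho\tau]$ such that the points $s_j=s_0+j\rho\tau$ in $[0,q-\rho\tau]$ satisfy
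$$\sum_j|P\setminus Z(\sigma(s_j))|\ls\eta/\tau^2 .$$
As before, $\widetilde K=P\cap\bigcap_jZ(\sigma(s_j))$ is convex and $\widetilde K_0=S$. Let $\widetilde\gamma$ be the polygon formed by the corresponding chords of $\gamma$, with its first and last sides prolonged to $0$ and $q$. It is admissible for $\widetilde K$, and $|\widetilde\gamma-\gamma|\ls\tau$. By \eqref{eq:tube} and Lemma \ref{lem:joint}, the total error is $O(\tau+\eta/\tau^2+\delta^{1/3})=O(\delta^{1/6})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
Sufficiency is Lemma \ref{lem:suff}. Suppose that $D=0$. If $|A|=1$, then $A$ and $B$ are translates of a convex body by Theorem \ref{thm:FHT}, and we take $q=0$.

If $|A|>1$, let $\delta\to0$ in the preceding proof. The bodies stay bounded and the curves uniformly Lipschitz. A subsequence converges to a body $K$ and an admissible curve $\gamma$ with $|B\sd K|=|A\sd K[\gamma]|=0$. Both $K$ and $K[\gamma]=K+\Gamma$ are closures of their interiors. So $B\supseteq K$ and $A\supseteq K[\gamma]$, and $C$ contains $C^*=\la K[\gamma]+tK$, with equal volume. It follows that
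$$\la a+tK\subseteq C^*,\qquad\la K[\gamma]+tb\subseteq C^*\qquad(a\in A,\ b\in B).$$

Let $K^+$ be the upper half of $K$ and let $z=(\gamma(q),q)$. By Lemma \ref{lem:suff}, the part of $C^*$ at heights $\ge\la q$ is $K^++\la z$. If $a$ has height $\ge q$, then $\la a+tK^+\subseteq K^++\la z$, so $a\in K^++z$. If $b$ has height $\ge0$, then $\la(K^++z)+tb\subseteq K^++\la z$, so $b\in K^+$. The lower ends are treated in the same way. If $a=(x,s)$ with $0\le s\le q$, then $\la x+tS\subseteq S+\la\gamma(s)$, so $x\in S+\gamma(s)$. Hence $A=K[\gamma]$ and $B=K$.
\end{proof}

For the plane we need two more known results. First, if $X,Y\subseteq\R^2$ satisfy the hypotheses of Theorem \ref{thm:FHT}, then \cite[Theorem 1.3]{HST} gives
\begin{equation}\label{eq:HST}
|\co(\la X+tY)\setminus(\la X+tY)|\ls|\co X\setminus X|+|\co Y\setminus Y| .
\end{equation}
Second, if a planar convex body $X$ has inradius $R_0$ and circumradius $R_1$ relative to a convex body $Y$, then the Bonnesen--Blaschke inequality \cite[Section 7.2]{Sch} bounds their mixed area by
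\begin{equation}\label{eq:BB}
V(X,Y)^2-|X||Y|\ge\tfrac14|Y|^2(R_1-R_0)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dist}(b)]
Since $n=1$, Theorem \ref{thm:FHT}(b) allows us to take $\omega_0=\min(\varepsilon,1)+\eta$ in Lemma \ref{lem:tube}. The weak type maximal inequality then gives
\begin{equation}\label{eq:weak}
|\{\omega>y\}|\ls\delta/y\qquad(y\ge4\eta).
\end{equation}

We first show that $|A\sd K[\gamma]|\ls\eta$ without modifying $\gamma$. Consider a substantial end, say the upper one. Put $\beta=\beta^+$, and this time let $w=\sqrt{\delta/\beta}$. By \eqref{eq:weak}, there is $s\in[q-\beta w,q]$ with $\omega(s)\ls w$. Let $X$ be the part of $A$ at heights $\ge s$. Then $\beta\le|X|\le\beta(1+w)$, and \eqref{eq:split} gives $|\la X+tB^+|\le\la|X|+t\beta+\delta$.

So $(X,B^+)$ satisfies the hypotheses of Theorem \ref{thm:FHT} with $E=O(\delta)$. By \eqref{eq:HST}, so does $(\co X,P^+)$. By \eqref{eq:BB}, there is a point $(x,q')$ with
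$$X\subseteq(1+O(w))P^++(x,q').$$
Comparing areas gives $0\le s-q'\ls\beta w$. By Lemma \ref{lem:halves} and \eqref{eq:base}, the section of the right side at height $s$ is within $O(w)$ of $S+x$. It contains $A_s$, which is within $O(w)$ of $S+\gamma(q)$. Hence $|x-\gamma(q)|\ls w$, and this end contributes $O(\beta w)=O(\eta)$.

Next we adjust the slopes. For $\sigma'\in\R$ let
$$\psi(\sigma')=\max_{(x,u)\in K}\operatorname{dist}(x-u\sigma',S).$$
This convex function vanishes at $\sigma$ and grows linearly. Let $\Lambda_2$ be a large constant; the implied constants in the next paragraph do not depend on it. Choose $\sigma^-<\sigma<\sigma^+$ with $\psi(\sigma^\pm)=\Lambda_2\eta$. For small $\delta$ we have $\Lambda_2\eta\le1$, and hence $\sigma^\pm=O(1)$.

Let $(x,u)\in K$ attain $\psi(\sigma^+)$. As $x-u\sigma\in S$, we have $|u|\gs\Lambda_2\eta$. Suppose that $u>0$, so that $x-u\sigma^+$ lies to the left of $S$. For $0\le v\le u/2$, convexity shows that the interval $K_v-v\sigma^+$ has length at least $\frac12$ and extends at least $\Lambda_2\eta v/u$ to the left of $S$. Put $\varphi(s)=\gamma(s)-\sigma^+s$. Then \eqref{eq:key} gives
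\begin{equation}\label{eq:onesided}
\varphi(s+\rho v)-\varphi(s)\le O(\eta)-\rho\Lambda_2\eta\,v/|u|,
\end{equation}
provided that $\omega(s)$, $\omega(s+\rho v)$ and $r(\pm v)$ are at most $4\eta$. If $u<0$, we get the same inequality by exchanging left with right and $s$ with $s'$. The excluded values of $s$ and $v$ have measure $O(\eta)$, and both sides of \eqref{eq:onesided} are $O(1)$--Lipschitz. So \eqref{eq:onesided} holds whenever $0\le v\le|u|/2$ and $0\le s\le q-\rho v$.

Fix $\Lambda_2$ so that the right side is negative at $v=|u|/2$. Splitting $[s,s']$ into intervals of length $\rho|u|/2$ and one shorter interval gives $\varphi(s')-\varphi(s)\le O(\eta)$ for $s<s'$. Together with the symmetric argument for $\sigma^-$, this shows that
$$\sigma^-(s'-s)-O(\eta)\le\gamma(s')-\gamma(s)\le\sigma^+(s'-s)+O(\eta)\qquad(s<s').$$
Consequently
$$\widetilde\gamma(s)=\min_{s'\in[0,q]}\Bigl(\gamma(s')+\max\bigl(\sigma^-(s-s'),\,\sigma^+(s-s')\bigr)\Bigr)$$
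is within $O(\eta)$ of $\gamma$ and has slopes in $[\sigma^-,\sigma^+]$. It is admissible for $K\cap Z(\sigma^-)\cap Z(\sigma^+)$, which differs from $K$ by $O(\eta)$.
\end{proof}

In the plane, two cylinders were enough to make the curve admissible. In higher dimensions a curve can leave $\Sigma(K)$ in a continuum of directions. We use a helix that moves slightly too fast.

\begin{proof}[Proof of Theorem \ref{thm:dist}(c)]
First let $d=3$. Let $U$ be the unit disc, $K=\{|x|+|u|\le1\}$ and $v(s)=(\cos s,\sin s)$. Let $h>0$ be small, $\ell=10\sqrt h$ and $q=20$. Let $\gamma$ have derivative $(1+h)v(s)$ on $[\ell,q-\ell]$ and derivative $0$ on the rest of $[0,q]$. For $s\in\R$ and unit vectors $\theta$, put
$$
p_s(\theta)=1+\max_{s'\in[0,q]}\bigl(\langle\gamma(s'),\theta\rangle-|s-s'|\bigr).
$$
For $s\in[0,q]$, write $p_s(\theta)=1+\langle\gamma(s),\theta\rangle+b_s(\theta)$, so that $b_s\ge0$.

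An arc of the circle traced in time $y$ has chord $2(1+h)|\sin(y/2)|$. Hence $\langle\gamma(s')-\gamma(s),\theta\rangle>|s-s'|$ forces $|s-s'|\le\ell$, and it forces both $\theta$ and the chord to lie within an angle $O(\sqrt h)$ of $\pm v(s)$. Thus $b_0=b_q=0$. In general, $b_s\ls h^{3/2}$, its angular derivative satisfies $|b_s'|\ls h$, and $b_s$ vanishes outside two arcs of length $O(\sqrt h)$. Therefore
\begin{equation}\label{eq:bump}
\int b_s\ls h^2,\qquad\int(b_s')^2\ls h^{5/2}.
\end{equation}

For $s\in[0,q]$, let $A_s$ be the convex hull of the discs $\gamma(s')+(1-|s-s'|)U$ with $|s-s'|\le\ell$. For other $s$, let $A_s=K[\gamma]_s$. Every nonempty section $A_s$ has support function $p_s$. The sections with $2\ell\le s\le q-2\ell$ are congruent, and every other section fits into a congruent copy of them.

Recall that a convex set with support function $p$ has area $\frac12\int(p^2-p'^2)$. By \eqref{eq:bump}, the largest section has area $M=\pi(1+\mu)^2$ with $0\le\mu\ls h^2$. Let $B=(1+\mu)K$.

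Since $p_s$ is $1$--Lipschitz in $s$, the support function of $\la A_{s-\rho u}+tB_u$ is at most
$$\la(p_s+\rho|u|)+t(1+\mu-|u|)=\la p_s+t(1+\mu).$$
So the parts of $C$ outside the heights $[0,\la q]$ have total volume at most $(1+t\mu)^3|K|\le\la|K|+t|B|$. For $s\in[0,q]$, the area formula and \eqref{eq:bump} give
$$|C_{\la s}|\le|\la A_s+tB_0|\le\la|A_s|+tM+O(h^{5/2}).$$
Moreover, $M-|A_s|$ is $O(h^2)$, and it vanishes outside a set of measure $4\ell$. Hence $D\ls h^{5/2}$.

For $d>3$, multiply $A$ and $B$ by a horizontal unit cube $Q$ of dimension $d-3$, which does not change $D$. Let $S=U\times Q$, with $S=U$ if $d=3$. Normalizing the pair changes volumes by bounded factors, and $|A|/|B|\to31$ as $h\to0$. So it suffices to prove the following: if $A'$ is a translate of an admissible stretching of a convex body $K'$, and $|A\sd A'|\le\xi$ with $h^2\le\xi\le h$, then $\xi\gs h$.

Let the tube of $A'$ have sections $S'+\zeta(s)$ for $s\in[q_0,q_1]$, and let $\Sigma=\Sigma(K')$. The two ends of $A'$ are convex, while the parts of $A$ at heights $[1,2]$ and $[18,19]$ stay at distance $\gs1$ from all convex sets. So $q_0\le2$ and $q_1\ge18$. Since the sections of the tube have constant measure, also $q_1\le q+\frac18$.

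Write $h_X$ for the support function of $X$, and let $W(X)=\int h_X\,d\nu$, where $\nu$ is the surface area measure of $S$. The measure $\nu$ is arc length on the unit circle of $\R^2\times\{0\}$, plus equal atoms at the normals of $Q$. Choose $s_1\in[q+\frac18,q+\frac14]$ and $s_2\in[q+\frac12,q+\frac34]$ with $|A_{s_i}\sd A'_{s_i}|\ls\xi$. The surface area measure $\nu_Y$ of $Y=A_{s_i}$ is comparable with $\nu$. For $X=A'_{s_i}$, monotonicity of mixed volumes and Theorem \ref{thm:FHT}(c) give
$$\int|h_X-h_Y|\,d\nu_Y\le n\bigl(|\co(X\cup Y)|-|X\cap Y|\bigr)\ls\xi .$$

By convexity of $K'$ and the definition of $\Sigma$, we have $A'_{s_2}+(s_1-s_2)\Sigma\subseteq A'_{s_1}$. As $\nu$ is even, it follows that
$$(s_2-s_1)W(\Sigma)\le W(A_{s_1})-W(A_{s_2})+O(\xi)=2\pi(s_2-s_1)+O(\xi).$$
Thus $\Sigma$ has bounded diameter, and the mean of $h_\Sigma$ over the unit circle is at most $1+O(\xi)$.

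On $[2,18]$ we have $|A_s\sd(S+\gamma(s))|\ls h^2$. After translating $S'$ and $\zeta$ in opposite directions, we may assume that $|S\sd S'|\ls\xi$. Then \eqref{eq:shift} gives $\int_2^{18}\min(|\zeta-\gamma|,1)\ls\xi$. In particular some slope of $\zeta$ is bounded, hence all are, and so $\int_2^{18}|\zeta-\gamma|\ls\xi$.

Let $\phi$ be the convolution of the uniform density on $[5,5+2\pi]$ with a smooth probability density on $[0,1]$. Under $\phi(s)\,ds$, the vector $v(s)$ is uniformly distributed on the circle. Integrating by parts,
$$
1+h=\int\phi\,\langle\gamma',v\rangle\le\int\phi\,\langle\zeta',v\rangle+O(\xi)\le\int\phi\,h_\Sigma(v)+O(\xi)\le1+O(\xi).
$$
Hence $\xi\gs h$, which completes the proof.
\end{proof}

\end{document}
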